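\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{\mathcal{E}}
\def\J{\mathcal{J}}
\def\ob{\bar\omega}

\title{Exact perfect fluid interiors for rotating metrics with quadrupole moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Quevedo--Mashhoon vacuum metric is, for an open set of values of its four parameters, the exact exterior field of a rotating ball of perfect fluid. The angular momentum is small but finite, and neither the field equations nor the junction conditions are truncated. The body has a regular center, positive density and pressure, and no surface layer. Its density and angular velocity are uniform to within any prescribed tolerance; a barotropic equation of state is not imposed. In the static limit its radius can take any value above the Buchdahl bound, except possibly for a discrete set. We also prove that, to second order in the angular velocity, every rigidly rotating star whose density does not increase outwards has a larger quadrupole moment than the Kerr metric with the same mass and angular momentum.
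\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

A relativistic model of a rotating star consists of a fluid solution, an asymptotically flat vacuum solution, and a surface of zero pressure that joins them. Many exact vacuum solutions are available. The one found by Quevedo and Mashhoon (QM) \cite{qm} adds an arbitrary quadrupole moment to the Kerr metric. Quevedo \cite{quev}, building on \cite{mt,bglq}, showed that for slow rotation and small deformation it reduces to the Hartle--Thorne (HT) metric \cite{hartle,ht}, and can therefore be joined to an approximate perfect fluid interior. He proposed that the freedom in the quadrupole could lead to an exact interior, and left this problem open.

The known results on interiors are of several kinds. Approximate fluid sources have been studied for static quadrupolar metrics \cite{abishev}, and the slow rotation expansion has been carried to seventh order \cite{conde}. Exact interiors for prescribed exteriors can be obtained by interpolating the metric, but the stresses are then anisotropic \cite{hernandez,hph}. Roos \cite{roos} studied the existence of fluid solutions near a given boundary, without continuing them to a regular center. Heilig \cite{heilig} and Makino \cite{makino} proved that slowly rotating fluid stars exist in weak fields; there the exterior is an outcome of the construction and is not known explicitly. The explicit global solution of Neugebauer and Meinel \cite{nm} describes an infinitely thin disk. To our knowledge, no explicit rotating asymptotically flat vacuum metric has been shown to be the exterior of a three-dimensional perfect fluid body.

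A related question is whether the additional quadrupole is needed. Following an observation of Bardeen and Wagoner \cite{bw}, Filter and Kleinw\"achter \cite{fk} conjectured that the multipole moments of a rigidly rotating fluid body always exceed those of the Kerr metric. For the quadrupole of slowly rotating stars this is supported by weak field calculations \cite{mmr,bf} and by numerical integration for particular equations of state \cite{bf}. We know of no general proof.

In this work we answer both questions for slow rotation. Section \ref{sec:ext} collects the properties of the QM metric that we use. In Sec.~\ref{sec:slow} we prove the quadrupole inequality in Hartle's theory, at any compactness (Theorem 1). In Secs.~\ref{sec:eq}--\ref{sec:sol} we construct exact perfect fluid interiors for the QM metric (Theorem 2). The idea is that, when neither a rotation law nor a barotropic equation of state is prescribed, the fluid equations leave one function of two variables free; see \cite{wu} for a Newtonian use of this fact. We use this function to adjust all mass and current multipoles simultaneously. The analytic tools are standard: weighted Fourier series, geometric optics and the implicit function theorem. We set $G=c=1$.

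\section{Exterior solution}
\label{sec:ext}

Inside and outside the body we use the line element
\be
ds^2=e^{2\nu}dt^2-W^2e^{-2\nu}(d\phi-\omega dt)^2-e^{2\gamma-2\nu}(d\rho^2+dz^2).
\label{lel}
\ee
In vacuum we take Weyl coordinates, $W=\rho$, write $f=z+i\rho$, and denote the metric functions by $\nu_E,\gamma_E,\omega_E$.

The QM metric depends on $m$, $a$, a quadrupole parameter $q$ and a Zipoy--Voorhees parameter $\delta$. It is given explicitly in \cite{qm,bglq,quev} in the prolate spheroidal coordinates
\be
x\pm y=r_\pm/\sigma,\qquad r_\pm^2=(f\pm\sigma)(\bar f\pm\sigma),\qquad \sigma=\sqrt{m^2-a^2}.
\ee
We need only the following facts. The metric is asymptotically flat and reflection symmetric, and its axis is regular for $x>1$. It is the Kerr metric for $q=0$, $\delta=1$. The functions $\nu_E,\gamma_E$ are even in $a$, and $\omega_E$ is odd. The metric coefficients are built by rational operations and exponentiation from $x$, $y$, $\ln(x\pm1)$ and $\ln(x\pm y)$. For parameters near the Schwarzschild values they are analytic in the parameters and in $(1/x,y)$, including $1/x=0$, on compact sets where $x\pm1$ and $x\pm y$ have positive real parts.

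We consider the families
\be
a=\epsilon m,\qquad q=\epsilon^2q_1,\qquad \delta=1+\epsilon^2\delta_1 .
\label{fam}
\ee
The parameter $m$ only fixes the unit of length. The Geroch--Hansen moments given in \cite{quev} yield the mass $M=m+\sigma(\delta-1)$ and, with $Q=-M_2$ and a suitable orientation of $\phi$,
\be
J=\epsilon M^2+O(\epsilon^3),\qquad Q=\bar Q\,\epsilon^2M^3+O(\epsilon^4),\qquad
\bar Q=1+\frac{2}{15}(5\delta_1-q_1).
\label{mom}
\ee
On the line $\delta_1=-q_1$ the metric is isometric, to second order in $\epsilon$, to the HT metric with these moments \cite{bglq,quev}.

We shall evaluate the metric at complex points. The Schwarzschild metric with $M=2\lambda$, whose functions we call $\nu_S,\gamma_S$, takes its isotropic form under the map $f_0(\zeta)=\zeta+\lambda^2/\zeta$. The sphere $|\zeta|=1$ has area radius
\be
{\cal R}=(1+\lambda)^2=\frac{(1+\lambda)^2}{2\lambda}\,M,
\label{radius}
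\ee
so that $0<\lambda<1/2$ corresponds to ${\cal R}>9M/4$. Consider the compact set of pairs $(f,\bar f)$
\be
{\cal N}_\lambda=\{(f_0(\zeta),f_0(1/\zeta)):\ 1/2\le|\zeta|\le2\}\subset\mathbb{C}^2 .
\ee
For $\sigma=2\lambda$ we have $r_\pm=1+\lambda^2\pm\lambda(\zeta+1/\zeta)$ on this set. These numbers have positive real part when $\lambda<1/2$, and $x>1$. Hence, for $M$ near $2\lambda$ and small $\epsilon$, the QM functions are holomorphic in a fixed neighborhood ${\cal O}$ of ${\cal N}_\lambda$ and depend analytically on the parameters.

\section{The field of a slowly rotating body}
\label{sec:slow}

Consider a static fluid ball with a regular center, pressure $p>0$ in its interior, and energy density $\E\ge0$ that is smooth inside and does not increase outwards. The density need not vanish at the surface. Let the ball rotate with a small angular velocity $\Omega\not\equiv0$, which may depend on the radius. To second order the metric is \cite{hartle}
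\be
ds^2=N^2(1+2h)dt^2-R^2\Big\{(1+2\ell)\frac{dr^2}{r^2}+(1+2k)\big[d\theta^2+\sin^2\theta\,(d\phi-\omega dt)^2\big]\Big\}.
\label{hm}
\ee
Here $r$ is the isotropic radius of the static star, $N,R,\omega$ depend on $r$ only, $h=h_0+h_2P_2(\cos\theta)$, $\ell=\ell_0+\ell_2P_2$ and $k=k_2P_2$. A dot denotes $r\,d/dr$. We define
\be
\alpha=\frac{\dot R}{R},\quad \tau=\frac{\dot N}{N},\quad \kappa=\alpha+\tau,\quad
\Pi=4\pi R^2p,\quad \Sigma=4\pi R^2(\E+p),\quad \Theta=\Sigma+2\Pi .
\ee
The variable $\kappa$ is also used in \cite{bf}. Both $\alpha$ and $\tau$ are positive, and the static equations are
\be
2\Pi=\kappa^2-\tau^2-1,\qquad \dot\tau=\Theta-\kappa\tau,\qquad \dot\kappa=2\Pi-\tau^2 .
\label{static}
\ee
With $\ob=\Omega-\omega$, the first order equation reads
\be
\dot\omega=-\frac{6N\J}{R^3},\qquad \dot\J=\frac{2\Sigma R^3\ob}{3N},
\label{first}
\ee
where $\J$ vanishes at the center and equals $J$ outside.

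At second order put $v_2=h_2+k_2$, $\hat h=h_2/\tau$, $U=6\J^2/R^4$ and $V=3\dot\J^2/(2\Sigma R^4)$. Isotropy of the angular stresses gives $\ell_2=-h_2+U+V$. The polar Euler equation gives the pressure perturbation $p_2=-(\E+p)(h_2+R^2\ob^2/3N^2)$. The $r\theta$ and $rr$ equations are then
\begin{align}
\dot v_2&=-2\tau^2\hat h+\kappa(U+V),\label{h1}\\
\dot{\hat h}&=-\kappa\hat h-\frac{2v_2}{\tau^2}+U+V+\frac{V-U}{2\tau^2}.\label{h2}
\end{align}
These are Hartle's equations. They contain no derivative of $\Omega$, so they and their junction conditions hold unchanged for $\Omega(r)$. The radial Euler equation determines the quadrupole part of the density, and the remaining field equations follow from the Bianchi identities. The monopole part obeys linear ordinary differential equations, and affects the exterior only through the mass. The junction conditions require that $h_2$ and $v_2$ be continuous, even if the density jumps \cite{rv}. Outside the body \cite{ht},
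\be
h_2=\frac{J^2}{R^4}\Big(1+\frac RM\Big)+KQ_2^2,\qquad
v_2=-\frac{J^2}{R^4}+\frac{2KMQ_2^1}{\alpha R},\qquad
Q=\frac{J^2}{M}+\frac85KM^3 .
\label{out}
\ee
The associated Legendre functions $Q_2^1,Q_2^2$ have argument $R/M-1$ and are positive. We now determine the sign of the constant $K$.

Let $(\hat h,v_2)=(h_*,-v_*)$ be the regular solution of the homogeneous equations with $h_*(0)=1$. Since $\dot v_*=2\tau^2h_*$ and $(NRh_*)^{\textstyle\cdot}=2NRv_*/\tau^2$, both functions are positive. The ratio $n=\tau^2h_*/v_*$ tends to $2$ at the center and satisfies
\be
\dot n=2-3\kappa n-2n^2+2n\Theta/\tau .
\label{ric}
\ee
At a point where $\kappa n=1/2$, Eqs.~(\ref{static}) and (\ref{ric}) give $(\kappa n)^{\textstyle\cdot}=2\Pi/\kappa+\Theta/\tau>0$. Therefore $\kappa n>1/2$ throughout the interior.

Define
\be
{\cal W}=NR(\hat hv_*+v_2h_*),\qquad E=\frac{Nv_*}{R^3\tau^2},\qquad \mu=2\tau+\kappa-n .
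\ee
Equations (\ref{h1}) and (\ref{h2}) give
\be
\dot{\cal W}=E\Big[6\big(\tau^2+\kappa n-\tfrac12\big)\J^2+\frac{3}{2\Sigma}\big(\tau^2+\kappa n+\tfrac12\big)\dot\J^2\Big],
\label{w1}
\ee
which is a positive definite form in $(\J,\dot\J)$. From (\ref{static}) and (\ref{ric}) we find
\be
\frac{\dot E}{E}=4\tau-\kappa+2n-\frac{2\Theta}{\tau},\qquad
\frac{(E\mu)^{\textstyle\cdot}}{E}=6\big(\tau^2+\kappa n-\tfrac12\big)-\frac{2\Theta(\tau+\kappa)}{\tau},
\ee
and therefore
\be
({\cal W}-E\mu\J^2)^{\textstyle\cdot}=E\Big[\frac{2\Theta(\tau+\kappa)}{\tau}\J^2-2\mu\J\dot\J+\frac{3}{2\Sigma}\big(\tau^2+\kappa n+\tfrac12\big)\dot\J^2\Big].
\label{w2}
\ee
This form is positive definite if
\be
3\,\frac{\Theta}{\Sigma}\,(\tau+\kappa)(\tau^2+1)>\tau\mu^2 .
\label{need}
\ee

We prove (\ref{need}) wherever $\mu>0$. The density at any radius is at most the mean density inside that radius, so $4\pi R^2\E\le\frac32(1-\alpha^2)$. With $c=1/\alpha-\alpha\ge0$ this gives
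\be
\Sigma\le\alpha(\tau+c),\qquad \frac{\Theta}{\Sigma}\ge\frac{3\tau}{\tau+c},\qquad
(\tau-\alpha)^{\textstyle\cdot}\le1-(\tau-\alpha)^2 .
\ee
Since $\tau-\alpha=-1$ at the center, the last inequality implies $\tau\le1+\alpha$, and then $\Pi\ge0$ implies $\alpha\ge1/3$. These are Buchdahl's bounds \cite{buch}. Put $\bar c=\alpha-1/(2+4\alpha)$, so that $0<\bar c<\alpha$. From $n>1/(2\kappa)$ and $\kappa\le1+2\alpha$ we obtain $\mu<3\tau+\bar c$. Also $\tau+\kappa\ge\frac23(3\tau+\bar c)$. It is thus enough to show that
\be
6(\tau^2+1)-(\tau+c)(3\tau+\bar c)=3\tau^2-(3c+\bar c)\tau+6-c\bar c>0 .
\ee
The discriminant is $9c^2+18c\bar c+\bar c^2-72\le9(c+\bar c)^2-72$. The sum $c+\bar c=1/\alpha-1/(2+4\alpha)$ decreases with $\alpha$, and so is at most $27/10$. The discriminant is therefore negative, which proves (\ref{need}).

The function ${\cal W}-E\max(\mu,0)\J^2$ vanishes at the center. Its derivative is given almost everywhere by (\ref{w1}) where $\mu\le0$ and by (\ref{w2}) where $\mu>0$. Hence ${\cal W}>E\mu J^2$ at the surface. There $R/M=(\kappa+\tau)/\tau$, and (\ref{out}) gives
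\be
{\cal W}-E\mu J^2=KNR\Big(\frac{v_*Q_2^2}{\tau}+\frac{2Mh_*Q_2^1}{\alpha R}\Big).
\ee
The bracket is positive. It is also the determinant of the two matching conditions, which thus have a unique solution. We conclude that $K>0$.

\medskip\noindent{\bf Theorem 1.} {\it Let a static perfect fluid ball with positive pressure and nonnegative, outwardly nonincreasing density be set in slow rotation, either rigidly or with an angular velocity $\Omega(r)$. Then, to second order in the angular velocity, $Q>J^2/M$. In particular, its exterior is not the Kerr metric.}\medskip

By (\ref{mom}), the exterior of any such star with $J\ne0$ agrees to second order with a QM family that has $\delta_1=-q_1=\frac54(\bar Q-1)>0$.

\section{The interior equations}
\label{sec:eq}

We now turn to the exact problem. Let $\zeta=z+i\rho=re^{i\theta}$ and $s=r^2$, and let the fluid occupy the unit disk. A prime on a function of $s$ denotes $d/ds$. Write $W=\rho B$. The functions $\nu,\gamma,\omega,B,p,\E,\Omega$ are even in $\rho$ and in $z$. We use
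\be
D_1=\frac1\rho\partial_\rho,\qquad D_2=\frac1z\partial_z,\qquad \Delta_d=\partial_\rho^2+\partial_z^2+(d-2)D_1,
\ee
together with $A=B^2e^{-4\nu}$, $Z=\rho^2A$, $\Gamma^2=1/(1-Z\ob^2)$, $P=8\pi e^{2\gamma-2\nu}p$ and $S=8\pi e^{2\gamma-2\nu}(\E+p)$. For a perfect fluid moving along $\partial_t+\Omega\partial_\phi$, Einstein's equations are \cite{bw,bgsm}
\begin{align}
\Delta_4B&=2PB,\label{e1}\\
\Delta_3\nu+\nabla\ln B\cdot\nabla\nu&=\tfrac12Z|\nabla\omega|^2+\tfrac12S+P+S\Gamma^2Z\ob^2,\label{e2}\\
\Delta_5\omega+\nabla\ln(BA)\cdot\nabla\omega&=-2S\Gamma^2\ob,\label{e3}\\
\Delta_2\gamma&=P+S\Gamma^2Z\ob^2+\tfrac34Z|\nabla\omega|^2-|\nabla\nu|^2,\label{e4}
\end{align}
and, with $\partial=\partial_z-i\partial_\rho$,
\be
{\cal C}\equiv\partial^2W-2\,\partial W\partial\gamma+2W(\partial\nu)^2-\tfrac12WZ(\partial\omega)^2=0 .
\label{con}
\ee
Euler's equations are
\be
D_ip+(\E+p)\big[D_i\nu+\Gamma^2\big(Z\ob D_i\omega-\tfrac12\ob^2D_iZ\big)\big]=0,\qquad i=1,2 .
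\label{e5}
\ee

{\it Matching.} In vacuum the Weyl coordinate $z$ is the harmonic conjugate of $W$. The position of the surface in the Weyl plane is therefore
\be
f(e^{i\theta})=\int_\theta^{\pi/2}\partial_rW\,d\theta+iW .
\label{emb}
\ee
For the functions considered below, $f$ extends holomorphically to an annulus and is close to $f_0$. It is then univalent near the unit circle, and ${\rm Re}\,f_\zeta>0$ there. In the chart $\zeta$ the exterior metric has the form (\ref{lel}), with $W^+={\rm Im}f$, $\nu^+=\nu_E\circ f$, $\omega^+=\omega_E\circ f$ and $\gamma^+=\gamma_E\circ f+\ln|f_\zeta|$. By construction, $W$ and $W^+$ agree on the circle together with their first derivatives. At $r=1$ we impose
\be
\nu=\nu^+,\quad \partial_r\nu=\partial_r\nu^+,\quad \omega=\omega^+,\quad \partial_r\omega=\partial_r\omega^+,\quad \gamma=\gamma^+,\quad p=0 .
\label{bc}
\ee

We claim that (\ref{e1})--(\ref{e4}), (\ref{e5}) and (\ref{bc}) imply all the remaining conditions. Assume that the metric functions are $C^2$ and that $p$ is $C^1$. Equation (\ref{e1}) says that $\Delta_2W=2PW$. In the sense of distributions,
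\begin{align*}
\bar\partial(\partial^2W-2\partial W\partial\gamma)&=2\partial(PW)-4PW\partial\gamma-2\partial W\Delta_2\gamma,\\
2\bar\partial[W(\partial\nu)^2]&=4\partial\nu\,\nabla\cdot(W\nabla\nu)-2\partial W|\nabla\nu|^2,\\
-\tfrac12\bar\partial[WZ(\partial\omega)^2]&=-\partial\omega\,\nabla\cdot(WZ\nabla\omega)+\tfrac12\partial(WZ)|\nabla\omega|^2 ,
\end{align*}
where the divergence is that of the plane. On adding these lines and inserting (\ref{e2})--(\ref{e4}), the terms in $|\nabla\nu|^2$ and $|\nabla\omega|^2$ cancel, and
\be
\bar\partial{\cal C}=16\pi We^{2\gamma-2\nu}\Big\{\partial p+(\E+p)\big[\partial\nu+\Gamma^2\big(Z\ob\,\partial\omega-\tfrac12\ob^2\partial Z\big)\big]\Big\}=0 .
\ee
Thus ${\cal C}$ is holomorphic in the disk.

On the circle $P=0$, so the second derivatives of $W$ and $W^+$ also agree. The exterior satisfies (\ref{con}), and subtraction gives ${\cal C}=2i\bar\zeta f_\zeta\,\partial_r(\gamma-\gamma^+)$ there. Let $F$ be holomorphic in the disk with ${\rm Im}F=\arg f_\zeta$ on the circle. Then $i\zeta{\cal C}e^{-F}$ is holomorphic, real on the circle and zero at the origin. Hence ${\cal C}=0$ and $\partial_r\gamma=\partial_r\gamma^+$. All of Einstein's equations hold, and the metric is $C^1$ across the surface.

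On the axis, (\ref{con}) reduces to $\partial_z(\gamma-\ln B)=0$. At the poles $\gamma=\ln B$, because the exterior axis is regular. The even $C^2$ function $e^{2\gamma}-B^2$ therefore vanishes on the whole axis. It follows that the interior metric is $C^2$ in Cartesian coordinates, including at the axis and the center.

{\it Function spaces.} Let $H_0=1$ and $H_l=\zeta^l+\bar\zeta^l$ for even $l>0$, and put $\Lambda(s)=\max(1,2s)$. For $u=\sum_lu_l(s)H_l$ define
\be
\|u\|_0=\sum_l\sup_{0\le s\le1}\Lambda^l|u_l|,\qquad
\|u\|_1=\sum_l\sup_{0\le s\le1}\Lambda^l\big[(1+l)|u_l|+|u_l'|\big].
\ee
Let $X^0$ and $X^1$ be the corresponding Banach spaces, with $u_l$ of class $C^0$ and $C^1$ respectively. On the circle let $T^k$ have the norm $\sum_l(1+l)^k2^l|u_l|$. The inclusions $X^1\subset X^0$ and $T^{k+1}\subset T^k$ are compact. We have $s\le\Lambda^2/2$, and
\be
D_1H_l=-2l\sum_{k\ge0}s^kH_{l-2-2k},\qquad D_2H_l=2l\sum_{k\ge0}(-s)^kH_{l-2-2k} .
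\ee
Hence $D_1,D_2:X^1\to X^0$ are bounded. Multiplication is continuous in each of these spaces, since $H_lH_j=H_{l+j}+s^jH_{l-j}$ for $l>j>0$ and $H_l^2=H_{2l}+2s^l$.

For $2\le d\le5$ let $H^d_l=H_l+\dots$ be the even homogeneous polynomial of degree $l$ annihilated by $\Delta_d$. It is a Gegenbauer polynomial of index $\iota=(d-2)/2$. In this normalization the connection formula \cite{dlmf} becomes
\be
H_l^d=\sum_k\frac{(\iota-\iota')_k}{k!}\,\frac{(l-2k+1)_k}{(l-2k+1+\iota')_k}\,\frac{(l-k+1)_k}{(l-k+\iota)_k}\,s^kH^{d'}_{l-2k}.
\label{geg}
\ee
The coefficients are bounded by $2(k+1)$, so all these bases give equivalent norms.

With $j=l+d/2$, the regular solution of $\Delta_d(u_lH^d_l)=F_lH^d_l$ satisfies
\be
u_l'(s)=\tfrac14s^{-j}\int_0^s\xi^{j-1}F_l(\xi)\,d\xi .
\ee
Suppose that $|F_l|\le\Lambda^{-l}$ and $u_l(1)=0$. Both $\Lambda$ and $s/\Lambda$ are nondecreasing. Therefore $|u_l'|\le\Lambda^{-l}/(2d)$ and, for $j>1$,
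\be
|u_l(s)|\le\frac{1}{4(j-1)}\int_0^1\Big(\frac{\xi}{\max(s,\xi)}\Big)^{j-1}\frac{d\xi}{\Lambda(\xi)^l}\le\frac{\Lambda(s)^{-l}}{4(j-1)} .
\ee
Let $Y_d=\{u\in X^1:\Delta_du\in X^0\}$. These estimates show that $u\mapsto(\Delta_du,u|_{r=1})$ is an isomorphism from $Y_d$ onto $X^0\times T^1$, and that $\partial_ru|_{r=1}\in T^0$. Elements of $Y_d$ are $C^2$ on the closed disk, because $su_l''$ is continuous and vanishes at $s=0$, while $r/\Lambda\le2^{-1/2}$.

We also need the space $Y_4^+$ of functions with $\Delta_4u\in X^1$ and $u|_{r=1}\in T^2$. For these $\partial_ru|_{r=1}\in T^1$, and the inclusion $Y_4^+\subset X^1$ is compact.

{\it Scaling.} As in \cite{quev}, we start from the static star of constant density. In isotropic coordinates it has $B=e^\gamma$, constant $(\E+p)e^\nu$, and
\be
e^\nu=\frac{1-2\lambda+\lambda(2-\lambda)s}{(1+\lambda)(1+\lambda s)},\qquad
e^{\gamma-\nu}=\frac{(1+\lambda)^3}{1+\lambda s},\qquad 8\pi\E=\frac{12\lambda}{(1+\lambda)^6}.
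\label{schw}
\ee
Denote the static values of $\nu,p,\E+p,S,B,\gamma$ by $\lambda\nu_0,\lambda^2p_0,\lambda{\cal H}_0,\lambda S_0,B_0,\gamma_0$. The functions with subscript zero are analytic in $(s,\lambda)$ for $0\le\lambda<1/2$, and satisfy $\nu_0'>0$ and $B_0'\ge0$. At $\lambda=0$ we have $\nu_0=s-3$, $S_0=12$ and $B_0=1$.

We introduce a rotation parameter $\eta$, proportional to $\epsilon^2$, and write
\begin{gather}
\nu=\lambda(\nu_0+\eta u),\qquad B=B_0+\eta b,\qquad \gamma=\gamma_0+\eta g,\qquad p=\lambda^2(p_0+\eta\tilde p),\nonumber\\
\E+p=\lambda{\cal H}_0(1+\eta\varsigma),\qquad \omega=\lambda\sqrt{\lambda\eta}\,w,\qquad \ob=\sqrt{\lambda\eta}\,v .
\label{scal}
\end{gather}
The unknown is
\be
{\bf x}=(u,w,g,b,\tilde p,\varsigma,v)\in Y_3\times Y_5\times Y_2\times Y_4^+\times X^1\times X^0\times X^0 .
\ee
Likewise we write
\be
\nu_E=\nu_S+\lambda\eta\,e_1,\qquad \gamma_E=\gamma_S+\eta\,e_2,\qquad \omega_E=\lambda\sqrt{\lambda\eta}\,e_3 .
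\label{data}
\ee
We treat $e=(e_1,e_2,e_3)$ as an independent parameter in the Banach space of bounded holomorphic functions on ${\cal O}$ that are real at real points and even in $\rho$ and $z$.

Divide (\ref{e1})--(\ref{e4}) and (\ref{e5}) by $\eta$, $\lambda\eta$, $\lambda\sqrt{\lambda\eta}$, $\eta$ and $\lambda^2\eta$ respectively, and each condition in (\ref{bc}) by the corresponding factor in (\ref{scal}). The result is an equation
\be
{\cal F}(\lambda,\eta,e;{\bf x})=0 .
\label{F}
\ee
Here (\ref{e1}) takes values in $X^1$, the other field equations in $X^0$, the two derivative conditions in $T^0$, and the other boundary conditions in $T^1$.

The map ${\cal F}$ is analytic, including at $\eta=0$ and $\lambda=0$. For the field equations this follows from the mapping properties above, since the static star is an exact solution. For the boundary conditions, note that the Laurent coefficients of (\ref{emb}) satisfy $\sum_j(1+|j|)^22^{|j|}|f_j|<\infty$, and that $f-f_0=O(\eta)$ in this norm. By Cauchy's estimates on ${\cal O}$, the Taylor series of the compositions with $f$ about $f_0$ converge in the same norm.

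It remains to choose the rotation at lowest order. Let $\ob_H(s)>0$ be the solution of (\ref{first}) for $\Omega=1$. It is analytic in $(s,\lambda)$ and equals $1$ at $\lambda=0$. Fix a smooth function $\beta(s)\not\equiv0$ with compact support in $(1/2,1)$ and $|\beta|<1$, and put
\be
\ob_1=(1+\beta)\,\ob_H .
\label{prof}
\ee
Let $\lambda\omega_1$ be the function $\omega$ that (\ref{first}) assigns to $\ob_1$, with $\omega=0$ at infinity. This assignment is linear and preserves positivity. The angular velocity $\Omega_1=\ob_1+\lambda\omega_1$ therefore obeys
\be
|\Omega_1-1|\le\sup|\beta| .
\label{tol}
\ee

\section{The linearized equations}
\label{sec:lin}

Let $L_\lambda$ be the derivative of ${\cal F}$ with respect to ${\bf x}$ at $\eta=0$, $w=\omega_1$, $v=\ob_1$. At $\eta=0$ the other unknowns and $e$ enter ${\cal F}$ linearly, with coefficients taken from the static star. Hence $L_\lambda$ depends only on $\lambda$, and does so analytically. We show that it has a bounded right inverse, except possibly for a discrete set of $\lambda$. In this section the components of ${\bf x}$ denote variations, and $B,A,Z$ have their static values.

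Replace $\tilde p$ by $\psi=\tilde p/{\cal H}_0+u+\lambda Z\ob_1w$. Up to compact operators, the linearizations of (\ref{e2}), (\ref{e3}) and (\ref{e5}) are
\begin{align}
&\Delta_3u+\nabla\ln B\cdot\nabla u-\lambda^2Z\nabla\omega_1\cdot\nabla w-\tfrac12S_0\varsigma-2\lambda S_0Z\ob_1v,\label{l1}\\
&\Delta_5w+\nabla\ln(BA)\cdot\nabla w+2S_0v,\label{l2}\\
&D_i\psi+\varsigma D_i\nu_0+v\,(\lambda ZD_i\omega_1-\ob_1D_iZ).\label{l3}
\end{align}
Their boundary data are $u,w,\psi,\partial_ru,\partial_rw$ at $r=1$. We first construct a right parametrix, that is, a bounded right inverse modulo compact operators.

{\it Prescribing sources and boundary values.} Take for $\psi$ the harmonic extension of its boundary value. Since $(D_1-D_2)Z=2A$ and $D_1-D_2$ annihilates radial functions, the difference of the two equations (\ref{l3}) determines $v$. Either of them then determines $\varsigma$. Here we use $\ob_1>0$ and $\nu_0'>0$. For a smooth function $F(s)$, the operator $\Delta_d+\nabla F\cdot\nabla$ differs from $e^{-F/2}\Delta_de^{F/2}$ by a multiplication, which is compact from $Y_d$ to $X^0$. We can therefore solve (\ref{l2}) for $w$, and then (\ref{l1}) for $u$, with given boundary values and compact errors. Only the two normal derivatives remain to be adjusted.

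{\it Prescribing normal derivatives.} We use solutions of high angular frequency. Call $a(s,\zeta)=\sum_{k\in\mathbb{Z}}a_k(s)\zeta^{2k}$ an amplitude if the $a_k$ are real and $a$ is smooth in $s$, zero for $s\le1/2$, and holomorphic near $|\zeta|=1/2$. For even $l\ge2$ define the function on the disk
\be
[a]_l=2^{-l}\sum_{|k|<l/4}a_k(s)\big(\zeta^{2k-l}+\bar\zeta^{2k-l}\big).
\ee
Since $\Lambda=2s$ on its support, $\|[a]_l\|_0\le\sum_k4^{-k}\sup|a_k|$ uniformly in $l$. This is the reason for our choice of $\Lambda$.

Let $\varrho=s-\zeta^2$, which has positive real part on the support of an amplitude. Up to exponentially small errors, multiplication of $[a]_l$ by $\rho^2$ or $z^2$ multiplies $a$ by $-\varrho^2/(4\zeta^2)$ or $(s+\zeta^2)^2/(4\zeta^2)$. The functions $l^{-1}[a]_l$ are bounded in $Y_d$. Each of the following operators maps them to $[\tilde a]_l+o(1)$ in $X^0$ as $l\to\infty$, with $\tilde a$ as listed:
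\be
r\partial_r:\ -a,\qquad \Delta_2:\ -4a',\qquad D_1:\ -\frac{2a}{\varrho},\qquad D_2:\ -\frac{2a}{s+\zeta^2}.
\label{rules}
\ee
Primes are now taken at fixed $\zeta$. The first two rules follow by differentiating term by term. For the last two, first extract a factor $\rho^2$ or $z^2$ from the amplitude, and then apply $\rho\partial_\rho$ or $z\partial_z$ term by term. It follows that $\Delta_d+\nabla F\cdot\nabla$ acts as $a\mapsto-4(Ia)'/I$, with $I^2=\varrho^{d-2}e^F$. We put
\be
I_3=(\varrho B)^{1/2},\qquad I_5=(\varrho^3BA)^{1/2},\qquad \Upsilon=\varrho A^{1/2},
\ee
so that $Z$ acts on amplitudes as $-\Upsilon^2/(4\zeta^2)$.

Take $(u,w,\psi)=l^{-1}([\hat u]_l,[\hat w]_l,[\hat\psi]_l)$ and $(\varsigma,v)=([\hat\varsigma]_l,[\hat v]_l)$. By (\ref{rules}), the expressions (\ref{l2}) and (\ref{l3}) are $o(1)$ if, for an arbitrary amplitude $\chi$,
\be
\hat w=\frac{\chi}{I_5},\qquad \hat v=\frac{2\chi'}{S_0I_5},\qquad
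\hat\psi=-\frac{\varrho(s+\zeta^2)A\ob_1}{2\zeta^2}\,\hat v,\qquad
\hat\varsigma=\frac{\ob_1Z'-\lambda Z\omega_1'}{\nu_0'}\,\hat v .
\label{amp}
\ee
Expression (\ref{l1}) is then $o(1)$ if
\be
-8\zeta^2(I_3\hat u)'=\lambda^2\Upsilon\omega_1'\chi-G\chi',\qquad
G=\frac{\ob_1e^{-2\lambda\nu_0}(\varrho B)'-\frac12\lambda\Upsilon\omega_1'}{\nu_0'} .
\label{tr}
\ee

We take $\chi'=0$ near $s=1$, so that $\psi$ vanishes on the boundary. To remove the boundary value of $u$, subtract $B^{-1/2}$ times a $\Delta_3$-harmonic function. This changes (\ref{l1}) by $o(1)$. By (\ref{geg}), the harmonic function is concentrated on degrees near $l$, with exponentially decreasing tails. The subtracted function thus has normal derivative $[\hat u]_l+o(1)$ in $T^0$, and the corrected $u$ satisfies
\be
u=0,\qquad \partial_ru=-2[\hat u]_l+o(1)\qquad\text{at } r=1 .
\ee
The same correction applies to $w$ and (\ref{l2}).

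We make two choices of $\chi$. First let $\chi=-\frac12I_5(1,\zeta)$ near $s=1$. After the correction, $w=0$ and $\partial_rw=2^{-l}H_l+o(1)$ on the boundary. In this case we obtain $u$ from the Dirichlet problem above. Its normal derivative is bounded in $T^0$.

Next let $\chi$ have compact support in $(1/2,1)$. Then $w$ vanishes near the boundary, and (\ref{tr}) gives
\be
-8\zeta^2I_3\hat u\big|_{s=1}=\int{\cal K}\chi\,ds,\qquad {\cal K}=\lambda^2\Upsilon\omega_1'+G' .
\ee
Let $\varphi(s)\ge0$ be smooth, compactly supported in $(1/2,1)$, and positive on an open interval containing the support of $\beta$. For no $\zeta$ with $|\zeta|=1/2$ can ${\cal K}$ vanish identically on this interval. Indeed, $(\varrho B)'=B+\varrho B'$ has positive real part. The equation ${\cal K}=0$ and Eq.~(\ref{first}) would then form a regular linear system with analytic coefficients for $(\ob_1,\omega_1')$. This would make $\ob_1$, and hence $\beta$, analytic on the interval, which is impossible.

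Put ${\cal K}^*(s,\zeta)={\cal K}(s,1/(4\zeta))$, which is the complex conjugate of ${\cal K}$ on $|\zeta|=1/2$. By the preceding remark,
\be
\chi=\frac{4\zeta^2I_3(1,\zeta)\,\varphi\,{\cal K}^*}{\int\varphi\,{\cal K}{\cal K}^*\,ds}
\ee
is an amplitude. It gives $\hat u=-1/2$ at $s=1$, and hence $\partial_ru=2^{-l}H_l+o(1)$.

The space $T^0$ is an $\ell^1$ space with unit basis $2^{-l}H_l$. A bounded sequence of images of this basis defines a bounded operator, which is compact if the sequence tends to zero. The first choice of $\chi$ therefore corrects $\partial_rw$, and the second then corrects $\partial_ru$, with compact errors in all the equations.

{\it The functions $g$ and $b$.} Given the other unknowns, solve the linearization of (\ref{e4}) for $g$, and then that of (\ref{e1}) for $b$, with zero boundary values and compact errors. Add to $g$ the harmonic function $g_1$ that restores the boundary condition on $\gamma$. This adds a compact term to (\ref{e4}) and the term $4PBg_1$ to (\ref{e1}). The latter is compact from $T^1$ to $X^1$, because $P(1)=0$ implies $\sup_s(\Lambda/2)^l|P|\to0$. Thus $L_\lambda$ has a right parametrix for every $0\le\lambda<1/2$. In particular, its range is closed and has finite codimension.

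{\it Surjectivity at $\lambda=0$.} Here the equations for $b$ and $g$ can be solved first, and the Dirichlet construction above is exact. Since the range is closed, it suffices to produce arbitrary polynomial normal derivatives from solutions of
\be
\Delta_3u=6\varsigma,\qquad \Delta_5w=-24v,\qquad \nabla\psi+2\varsigma\,{\bf r}=2\ob_1v\rho\,\nabla\rho
\label{newt}
\ee
with $u=w=\psi=0$ at $r=1$.

Let $v=\chi(s)H^5_{l-2}$ with $l\ge2$, where $\chi$ is now a real smooth function with compact support in $(1/2,1)$. The last equation of (\ref{newt}) gives $\psi$ by an integration in $\theta$, and then gives $\varsigma$. Both can be taken polynomial in $\cos\theta$, with the same radial support as $\chi$. Multiply that equation by $\nabla H^3_j$, $j\ge2$, and integrate over the unit ball. Green's formula yields
\be
\oint H_j^3\,\partial_ru=6\int\varsigma H^3_j\,dV=\frac6j\int\ob_1v\,\rho^2D_1H^3_j\,dV .
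\ee
The polynomial $D_1H^3_j$ is a nonzero multiple of $H^5_{j-2}$. The latter polynomials are mutually orthogonal on spheres with weight $\rho^2$. Apart from a constant, $\partial_ru$ is therefore a multiple of $H^3_l$, while $\partial_rw$ is a multiple of $H^5_{l-2}$. The two coefficients are nonzero multiples of
\be
\int\ob_1\chi\,s^{l-1/2}ds\qquad\text{and}\qquad\int\chi\,s^{l-1/2}ds .
\ee
They can be chosen independently, because $\ob_1=1+\beta$ is not constant. Finally, $v=0$ and a radial $\psi$ of compact support give $\varsigma=-\psi'$. This produces a constant $\partial_ru$, equal to a nonzero multiple of $\int\psi s^{-1/2}ds$. Hence $L_0$ is onto.

{\it Continuation in $\lambda$.} Fix $\lambda_1$ and a right parametrix ${\cal G}$ of $L_{\lambda_1}$. Choose an operator ${\cal P}$ of finite rank such that ${\cal T}_\lambda=L_\lambda{\cal G}+{\cal P}$ is invertible at $\lambda_1$, and hence nearby. The kernel of ${\cal P}{\cal T}_\lambda^{-1}$ lies in the range of $L_\lambda$. So $L_\lambda$ is onto exactly when ${\cal P}{\cal T}_\lambda^{-1}L_\lambda$ maps onto the range of ${\cal P}$. This is a condition on determinants that are analytic in $\lambda$. Near $\lambda_1$ it fails either everywhere or only at isolated points.

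Since $L_0$ is onto and $[0,1/2)$ is connected, the set ${\cal D}$ where $L_\lambda$ is not onto has no accumulation point in $[0,1/2)$. For $\lambda\notin{\cal D}$ the same decomposition gives a bounded right inverse.

\section{The interior solution}
\label{sec:sol}

Suppose that $\lambda_1\notin{\cal D}$, and that ${\bf x}^{(0)}$ solves (\ref{F}) at $(\lambda_1,0,e^{(0)})$ with $w=\omega_1$ and $v=\ob_1$. Apply the implicit function theorem along the range of the right inverse of $L_{\lambda_1}$. Equation (\ref{F}) then has a solution close to ${\bf x}^{(0)}$ for all $(\lambda,\eta,e)$ near $(\lambda_1,0,e^{(0)})$. Whenever $\lambda,\eta>0$ and (\ref{data}) is a QM metric, Sec.~\ref{sec:eq} shows that this solution is an exact interior for it. We use two kinds of starting solution.

{\it Stars of arbitrary compactness.} Let $\lambda>0$. Take the second order model of Sec.~\ref{sec:slow} for the star (\ref{schw}) and the rotation (\ref{prof}), with no monopole perturbation of the density. We must bring it to the form (\ref{lel}), with its surface at $r=1$. Write $k-\ell=c_0+c_2\cos2\theta$, and substitute
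\be
\ln r\to\ln r+\xi_0+\xi_2\cos2\theta,\qquad \theta\to\theta+\vartheta\sin2\theta .
\ee
The meridional part of (\ref{hm}) becomes a multiple of $d\rho^2+dz^2$ if
\be
\dot\xi_0=c_0,\qquad (\xi_2\pm\vartheta)^{\textstyle\cdot}\mp2(\xi_2\pm\vartheta)=c_2 .
\ee
At the center $c_0=O(s)$ and $c_2=\frac34(v_2-U-V)=O(s^2)$. These equations therefore have solutions with $\xi_0$, $\xi_2/s$ and $\vartheta/s$ smooth in $s$. Two constants remain free, one in $\xi_0$ and one in $\xi_2+\vartheta$, and we use them to place the surface at $r=1$.

All the perturbations are now combinations of $H_0$ and $H_2$ with smooth coefficients. The field equations and junction conditions hold to second order, and so (\ref{F}) holds at $\eta=0$. By Sec.~\ref{sec:ext}, the exterior data $e^{(0)}$ are the limit as $\eta\to0$ of those of the QM family with
\be
\delta_1=-q_1=\tfrac54(\bar Q_\lambda-1).
\label{line}
\ee
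Here $\bar Q_\lambda>1$ is the value of $QM/J^2$ for the model. We choose $\epsilon^2/\eta$ and $m(\epsilon)$ to reproduce its angular momentum and mass. The data $e$ depend continuously on $(\eta,q_1,\delta_1)$. Exact interiors therefore exist for all $(q_1,\delta_1)$ near (\ref{line}) and all small $\epsilon$.

{\it Stars of large radius.} At $\lambda=\eta=0$, Eq.~(\ref{F}) describes a Newtonian star to first order in $\Omega^2$. In Euclidean coordinates, with $\psi=\tilde p/{\cal H}_0+u$, the equations are
\be
\nabla\psi+2\varsigma\,{\bf r}=\ob_1^2\rho\,\nabla\rho,\qquad \Delta_3u=6\varsigma .
\label{clair}
\ee
The surface is displaced by $\eta\xi$, with $\xi=(\psi-u)/2$, and $\partial_ru$ jumps by $6\xi$ at $r=1$. In the monopole part we take $\varsigma=u=\xi=0$. In the quadrupole part $\psi=-\frac13\ob_1^2sP_2$, and $\varsigma$ follows from the first equation. The matching problem for $u$ is then uniquely solvable, because a homogeneous solution $CsP_2$ would require $-5C=-3C$.

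Outside, $u=\hat QP_2/r^3$ and $\omega_1=2\hat J/r^3$, where
\be
\hat Q=-\frac{3}{2\pi}\Big(\int\varsigma\,sP_2\,dV+\oint\xi P_2\Big),\qquad
\hat J=\frac{3}{2\pi}\int\ob_1\rho^2dV>0 .
\ee
Multiplying the first equation of (\ref{clair}) by $\nabla(sP_2)$ and integrating gives
\be
\hat Q=\frac{15}{16\pi}\int\ob_1^2\rho^2\,dV>0 .
\ee
A conformal map $f=\zeta+\eta C\zeta^3$ places the surface at $r=1$. We thus have a starting solution with $e^{(0)}=(\hat QP_2/|f|^3,\,0,\,2\hat J/|f|^3)$, where $P_2$ refers to the polar angle of $f$.

Now let $(q_1,\delta_1)$ tend to infinity along a ray with $5\delta_1>q_1$, and set
\be
\lambda=\frac{2\hat Q}{\bar Q\hat J^2},\qquad M=2\lambda,\qquad \epsilon^2=\frac{\hat J^2\eta}{16\lambda}.
\ee
Then $\lambda\to0$ and $q_1,\delta_1=O(1/\lambda)$. By (\ref{mom}), $J=\lambda\sqrt{\lambda\eta}\,\hat J$ and $Q=\lambda\eta\hat Q$ at leading order in $\eta$. At fixed $M$ the expansion at spatial infinity begins with $\nu_E-\nu_S=QP_2/|f|^3$ and $\omega_E=2J/|f|^3$, and $\gamma_E-\gamma_S$ has no terms through order $|f|^{-2}$. Analyticity in $1/x$ makes this an expansion in powers of $\lambda$ on a fixed neighborhood of ${\cal N}_0$. Hence $\lim_{\eta\to0}e=e^{(0)}+O(\lambda)$. Every sufficiently distant point of the ray, and every point near it, therefore has exact interiors for small $\epsilon$.

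In both cases (\ref{scal}) shows that $\E$ is positive and constant up to a relative error $O(\eta)$. The function $p/\lambda^2$ is $C^1$-close to $p_0$ and vanishes at $r=1$, where $p_0'<0$; so $p>0$ inside. The fluid velocity is timelike. The angular velocity $\Omega/\sqrt{\lambda\eta}=v+\lambda w$ is uniformly close to $\Omega_1$, which satisfies (\ref{tol}). Since $\beta$ can be arbitrarily small, we have proved the following result.

\medskip\noindent{\bf Theorem 2.} {\it For every tolerance $\varkappa>0$ there is an open set ${\cal A}$ in the $(q_1,\delta_1)$ plane with the following property. For $(q_1,\delta_1)$ in any compact subset of ${\cal A}$ and all sufficiently small $\epsilon>0$, the QM metric (\ref{fam}) is the exterior of a stationary, axisymmetric perfect fluid ball that solves Einstein's equations exactly. The metric is $C^2$ in the closed ball and $C^1$ across its surface. The density is positive, and the pressure is positive inside and zero on the surface. The density and the angular velocity differ from nonzero constants by relative amounts less than $\varkappa$. The set ${\cal A}$ contains:

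(i) the point (\ref{line}), for every $\lambda\in(0,1/2)$ outside a discrete set; as $\epsilon\to0$ the body tends to the homogeneous static star of radius (\ref{radius});

(ii) all sufficiently distant points of every ray from the origin on which $5\delta_1>q_1$.}\medskip

The metrics covered by the theorem include an open set in the space of parameters $(m,a,q,\delta)$. Part (ii) includes members of the original QM family, $\delta=1$, and of the rotating Zipoy--Voorhees family, $q=0$. The dominant energy condition holds for small $\epsilon$ whenever ${\cal R}>8M/3$, since the static star then has $p<\E$.

\section{Conclusions}
\label{sec:con}

We have replaced the approximate matching of \cite{quev} by an exact one. For an open set of parameters the full QM metric, with all its higher multipoles, is generated by a regular rotating perfect fluid, and the source can be arbitrarily close to the Buchdahl limit. The proof uses only the symmetry, analyticity and leading behavior of the exterior, so it applies to any other vacuum family with the same properties.

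We have also shown that the quadrupole parameter cannot be dropped. At second order, a rigidly rotating star with nonincreasing density always has $Q>J^2/M$. This proves the quadrupole case of the conjecture of \cite{fk} for such stars in the slow rotation limit.

The results have definite limits. The interiors are obtained by a convergent construction and not in closed form, and we give no numerical bound on the admissible $\epsilon$. The rotation is not exactly rigid. Surfaces of constant density and constant pressure need not coincide, so the matter must be described by a two-parameter equation of state. We have not studied stability. It remains open whether the QM metric has a rapidly rotating or a barotropic source, and whether the Kerr metric has a perfect fluid source outside the hypotheses of Theorem 1.

\end{document}
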